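\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\U}{{\rm{U}}}
\newcommand{\Aut}{{\rm{Aut}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\w}{\omega}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Finite symmetries of self-dual metrics]{LeBrun metrics, Joyce metrics, and finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Among self-dual metrics of positive scalar curvature on connected sums of complex projective planes, we characterize LeBrun metrics by a homologically trivial semi-free action of $\ZZ_4$, and Joyce metrics by a homologically trivial action of $\ZZ_2\times\ZZ_2$. No continuous symmetry is assumed. More generally, we determine exactly which values of the largest self-intersection number of a fixed sphere force a homologically trivial symmetry to come from a Killing field. The main tool is an equivariant index formula obtained from the moduli space of instantons.
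\end{abstract}
\maketitle

\section{Introduction}

Poon showed that for $n\le 2$ every self-dual metric of positive scalar curvature on $n\#\CP^2$ is conformal to a metric invariant under the torus $\TT=\U(1)\times\U(1)$ \cite{Poon1986}. This fails for $n\ge3$, and it is natural to ask how little symmetry suffices to recognize the explicitly known metrics. We study this question for two families. Throughout we assume $n\ge 3$, and we call a conformal class \emph{positive} if it contains a metric of positive scalar curvature.

The first family is due to LeBrun \cite{LeBrun1991}, and is built from $n$ points of hyperbolic $3$-space. Its members carry a circle action which is \emph{semi-free}, meaning that it is non-trivial, and free away from its fixed set. The fixed set consists of $n$ points and a sphere of self-intersection $n$. Conversely, a positive self-dual class on $n\#\CP^2$ with a semi-free circle action belongs to this family \cite{LeBrun1993}.

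The second family is due to Joyce \cite{Joyce1995}, who constructed invariant self-dual metrics for every effective $\TT$-action on $n\#\CP^2$. Fujiki proved that there are no other $\TT$-invariant ones \cite{Fujiki2000}. Both families have Moishezon twistor spaces, and are therefore positive \cite{Poon1988}. Honda and Viaclovsky \cite[Theorem 1.1]{HV} described their intersection: the toric LeBrun metrics are exactly the Joyce metrics with a semi-free circle action. They also wrote down the conformal equivalence.

All of these characterizations begin with a continuous group. We show that a group of order four is enough. Let $\Aut$ be the group of conformal automorphisms, $\Aut_0$ its identity component, and $\Aut_h\supset\Aut_0$ the subgroup acting trivially on homology.

\begin{theorem}\label{main1}
Let $[g]$ be a positive self-dual conformal class on $n\#\CP^2$, $n\ge3$.
\begin{enumerate}
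\item[(i)] $[g]$ is a LeBrun class if and only if $\Aut_h$ contains a subgroup $\ZZ_4$ acting semi-freely.
\item[(ii)] $[g]$ is a Joyce class if and only if $\Aut_h$ contains a subgroup $\ZZ_2\times\ZZ_2$.
\end{enumerate}
In particular, the toric LeBrun classes are those satisfying both conditions, and they coincide with the Joyce classes whose torus contains a semi-free $\ZZ_4$.
\end{theorem}

This is a consequence of a result for arbitrary groups. For a non-trivial closed subgroup $G\subset\Aut_h$, let $d(G)$ be the largest self-intersection number of a surface fixed pointwise by $G$, and put $d(G)=0$ if there is no such surface. We will see that these surfaces are spheres, and that $0\le d(G)\le n$. The next theorem covers this whole range.

\begin{theorem}\label{main2}
Let $[g]$ be a positive self-dual conformal class on $n\#\CP^2$, $n\ge 3$, and let $G\subset\Aut_h$ be a non-trivial closed subgroup, possibly finite.
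\begin{enumerate}
\item[(a)] If $d(G)=n$, then $[g]$ is a LeBrun class, and $G$ lies in its semi-free circle.
\item[(b)] If $d(G)\le1$, then $[g]$ is a Joyce class, and $G$ lies in its torus.
\item[(c)] If $d(G)=n-1$, then $G\subset\Aut_0$. In particular $[g]$ has a non-zero conformal Killing field.
\end{enumerate}
On the other hand, for every $d$ with $2\le d\le n-2$ there is a positive self-dual class on $n\#\CP^2$ for which $\Aut$ is finite and $\Aut_h$ contains a group $G$ of order two with $d(G)=d$.
\end{theorem}

\begin{corollary}\label{cor}
For a positive self-dual class on $n\#\CP^2$, $n\ge3$, the group $\Aut_h$ is $\TT$, $\U(1)$, or finite cyclic. If $\dim\Aut>0$, or if $n=3$, then $\Aut/\Aut_0$ acts faithfully on homology.
\end{corollary}

For $n=3$, the positive classes with a Killing field were classified by Honda \cite{Honda2007}. By the corollary, his classification includes all those with $\Aut_h\neq 1$. Positivity is used for two vanishing theorems, and we do not know whether it can be dropped.

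In Section \ref{index} we compute two equivariant indices by means of Donaldson's cobordism. The use of this cobordism for group actions on definite manifolds follows Hambleton and Lee \cite{HL}. Their work, like \cite{HT} and \cite{Baraglia}, concerns the fixed point data of smooth actions rather than invariant metrics. In Section \ref{ident} we deduce that the twistor space contains many divisors of degree one. In case (a), a theorem of Poon and Kurke then applies. In case (b) we obtain the pencil which Fujiki derived from a torus action, and we go in the opposite direction by constructing the torus from the pencil. Section \ref{rest} treats the other values of $d(G)$.

\section{An equivariant index formula}\label{index}

We begin with the fixed point sets. Let $M=n\#\CP^2$, and let $[g]$ be positive and self-dual. The group $\Aut$ is compact, so we may take $g$ to be $\Aut$-invariant and of positive scalar curvature. McCooey \cite{McCooey} proved that a compact Lie group acting effectively, smoothly and homologically trivially on a closed simply connected $4$-manifold with $b_2\ge3$ is isomorphic to a subgroup of $\TT$, and has a fixed point. Thus $\Aut_h$ is abelian and fixes a point $x_0$. It lifts to every complex line bundle on $M$: choose a unitary connection with harmonic curvature, and take the connection-preserving lifts which are the identity over $x_0$.

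A non-trivial closed subgroup $G\subset\Aut_h$ is therefore finite cyclic, or is a circle, or contains $\ZZ_p\times\ZZ_p$ for a prime $p$. A circle has the same fixed set as its subgroups of large prime order. A group fixing a surface embeds in ${\rm SO}(2)$, so $\ZZ_p\times\ZZ_p$ fixes no surface. Hence $G$ has a non-trivial subgroup with the same value of $d$ which is
\begin{align}\label{groups}
\text{finite cyclic, or isomorphic to } \ZZ_p\times\ZZ_p.
\end{align}
Unless stated otherwise, $G$ will now denote a non-trivial subgroup of $\Aut_h$ of this form.

\begin{lemma}\label{fix}
The fixed set $M^G$ is a disjoint union of points and of $2$-spheres $\Sigma$ with $\Sigma^2\ge1$, and $\chi(M^G)=n+2$. For each $\gamma\in G$ and each component $X$ of $M^\gamma$,
\begin{align}\label{euler}
\chi(X\cap M^G)=\chi(X).
\end{align}
At each point of $M^G$, the group $G$ acts through a maximal torus of ${\rm SO}(4)$.
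\end{lemma}

\begin{proof}
Let $P\subset G$ have prime order $p$. The Lefschetz formula gives $\chi(M^P)=n+2$, and Smith theory gives $\dim H^*(M^P;\mathbb F_p)\le n+2$. So $M^P$ has no cohomology in odd degrees, and consists of points and $2$-spheres.

By the Leray--Hirsch theorem, $H^*_P(M;\mathbb F_p)$ is generated as an $H^*(BP;\mathbb F_p)$-algebra by the equivariant Chern classes of the above line bundles. The restriction to $H^*(BP\times M^P;\mathbb F_p)$ is onto in degrees greater than $4$. This has two consequences. First, on each sphere of $M^P$ some line bundle has non-zero degree. So the sphere is homologically non-trivial, and has positive self-intersection. Second, any two components of $M^P$ are distinguished by the character of $P$ on some line bundle. Since the lifted actions commute, $G$ preserves each component of $M^P$. It also preserves the orientations of the spheres, being homologically trivial.

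The group $G/P$ is cyclic, so it acts on each sphere of $M^P$ either trivially or by rotations with two fixed points. This proves the first assertion, and also \eqref{euler}, on choosing $P\subset\langle\gamma\rangle$ when $\gamma\ne1$. The last assertion is clear if $G$ is cyclic or of odd order. If $G=\ZZ_2\times\ZZ_2$, some $\gamma\in G$ has differential different from $\pm1$ at the given point. The point then lies on a sphere of $M^\gamma$, and $G$ rotates its tangent and normal planes.
\end{proof}

We call an isolated point of $M^G$ a \emph{monopole point} if $G$ acts trivially on the fiber of $\Lambda^-$ there. Let $\nu$ be the number of monopole points, and let $\nu'$ be the number of isolated fixed points where $G$ acts trivially on $\Lambda^+$. We also put
\begin{align}
\sigma=\sum_{\Sigma}(\Sigma^2-1)\ge0,
\end{align}
the sum being over the spheres of $M^G$.

\begin{proposition}\label{cob}
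There are $3$-dimensional unitary representations $V_1,\dots,V_n$ of $G$, with $G$ acting effectively on each $\PP(V_i)$, such that $M$ is equivariantly oriented cobordant to $\PP(V_1)\sqcup\dots\sqcup\PP(V_n)$. If $\ell$ is the number of $V_i$ containing a repeated character, then
\begin{align}\label{ell}
\sum_\Sigma\Sigma^2=\ell\le n.
\end{align}
Moreover, $\nu-\nu'$ is the sum of the corresponding numbers for the $\PP(V_i)$.
\end{proposition}

\begin{proof}
Consider the moduli space of self-dual ${\rm SU}(2)$-connections of charge one, on which $G$ acts by pull-back. Since $g$ is self-dual with positive scalar curvature, all the obstruction spaces $H^2_A$ vanish \cite[Section 6]{AHS}. Hence Donaldson's description \cite{Donaldson} applies without perturbation. The moduli space is a smooth orientable $5$-manifold away from $n$ reducible connections $\lambda_i\oplus\lambda_i^{-1}$, where $c_1(\lambda_i)^2=1$. Near these it is modeled on $V_i/\U(1)$, with $V_i=H^1_A\cong\CC^3$. Outside a compact set it is identified with $M\times(0,\epsilon)$ by the center and scale of a connection. These identifications are natural under isometries (compare \cite{HL}), and $G$ acts linearly on $V_i$ because it lifts to $\lambda_i$.

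Truncate the collar and the cones, and let $W$ be the component which contains $M$ in its boundary. Since $M$ has signature $n$, all the $\PP(V_i)$ lie in $\partial W$, and $W$ is a cobordism from $M$ to their union with the complex orientations. An element of $G$ acting trivially on one boundary component acts trivially on $W$, so the actions are effective.

The fixed set $W^G$ is a cobordism between the fixed sets. The twisted Euler class of the normal bundle of its $3$-dimensional part evaluates to zero on the boundary. Now $\PP(V_i)$ contains a fixed surface exactly when $V_i$ has a repeated character, and that surface is a line. This gives \eqref{ell}. The two ends of an arc of $W^G$ have isomorphic isotropy representations with opposite boundary orientations. As reversing the orientation exchanges $\Lambda^+$ and $\Lambda^-$, the last assertion follows.
\end{proof}

In particular $d(G)\le n$ and $\sigma\le n-1$. If $V_i$ has a repeated character, then $\PP(V_i)$ has one isolated fixed point, where $G$ acts by a faithful scalar character. This is a monopole point, and it contributes to $\nu'$ only if $|G|=2$. Consequently
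\begin{align}\label{alllines}
\ell=n\ \text{ and }\ |G|>2\quad\Longrightarrow\quad\nu\ge n>\sigma.
\end{align}

Next we recall two elliptic complexes. A \emph{twistor form} is a section $\w$ of $\Lambda^-$ such that
\begin{align}\label{tw}
\nabla_X\w=(X\wedge\xi)^-\quad\text{for all }X,
\end{align}
for some vector field $\xi$. Let $\T$ be the real vector space of twistor forms. Then $\T\otimes\CC$ is the zeroth cohomology of an elliptic complex
\begin{align}\label{twcx}
\Gamma(S^2_-)\longrightarrow\Gamma(S^3_-\otimes S_+)\longrightarrow\Gamma(S^4_-),
\end{align}
where $S^k_\pm$ are the symmetric powers of the spinor bundles. By Hitchin \cite{Hitchin}, this complex computes $H^*(Z,F)$, where $Z$ is the twistor space and $F=K_Z^{-1/2}$, and its second cohomology vanishes when the scalar curvature is positive. The other complex is the deformation complex of the self-dual structure \cite{KK},
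\begin{align}\label{defcx}
\Gamma(TM)\longrightarrow\Gamma(S^2_0T^*M)\longrightarrow\Gamma(S^2_0\Lambda^-).
\end{align}
We denote its cohomology groups by $\mathbf H^0,\mathbf H^1,\mathbf H^2$.

\begin{theorem}\label{ind}
With the above notation,
\begin{gather}
\dim\T^G\ge 2+2(\nu-\sigma),\label{ind1}\\
\dim(\mathbf H^0)^G-\dim(\mathbf H^1)^G+\dim(\mathbf H^2)^G=3-n+2\nu-4\sigma.\label{ind2}
\end{gather}
\end{theorem}

\begin{proof}
Write the representation ring of ${\rm Spin}(4)$ as $\ZZ[u,v]$, with $u=[S_-]$ and $v=[S_+]$. The tangent representation is $uv$, and $\Lambda^-=u^2-1$. Let $Y$ be a closed oriented Riemannian $4$-manifold with a $G$-action. For an odd polynomial $\rho(u,v)$, the Dirac operator from $S_-\otimes\rho$ to $S_+\otimes\rho$ is globally defined; let $I(\rho)\in R(G)$ be its index. By the Thom isomorphism, an elliptic complex with ${\rm SO}(4)$-equivariant symbol has index $I(\rho)$ if the alternating sum of its bundles is $(u-v)\rho$. Thus \eqref{twcx} has index $I(u^3-2u)$, and \eqref{defcx} has index $I(u^3+u^2v-2u-v)$. For a virtual tensor bundle $\tau$, the twisted de Rham and signature operators have indices
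\[
e(\tau)=I\big((u-v)\tau\big),\qquad s(\tau)=-I\big((u+v)\tau\big).
\]
The identity
\[
2(u^3-2u)=(u+v)(uv-2)+(u-v)\big(2(u^2-1)+uv\big)
\]
shows that
\begin{align}
\Phi(Y):=2I(u^3-2u)-e(2\Lambda^-+TY)=-s(TY-2).
\end{align}
The bundle $TY\oplus\RR$ extends over any cobordism. Hence the right hand side is an invariant of equivariant oriented cobordism, and
\begin{align}\label{phisum}
\Phi(M)=\sum_{i=1}^n\Phi(\PP(V_i)).
\end{align}

We compute the multiplicity of the trivial character, indicated by a superscript $G$, on both sides. By the fixed point formula \cite{AS}, the character of $e(\tau)$ at $\gamma$ is $\sum_X\chi(X)\,{\rm tr}(\gamma|\tau_X)$. Here $X$ runs over the components of $Y^\gamma$, and $\tau_X$ is the fiber at a point of $X$. Property \eqref{euler} holds for $M$, and also for the $\PP(V_i)$ since $G$ acts diagonally. So for these manifolds
\[
e(\tau)^G=\sum_{X}\chi(X)\dim(\tau_X)^G,
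\]
where $X$ now runs over the components of $Y^G$. By Lemma \ref{fix}, $\dim(\Lambda^-)^G$ is $3$ at a monopole point and $1$ at every other fixed point. If $M^G$ contains $r$ spheres, we obtain on $M$
\begin{align}\label{eM}
e(\Lambda^-)^G=n+2+2\nu,\qquad e(TM)^G=4r.
\end{align}

The twistor space of $\PP(V_i)$ is the flag manifold, with $F=\mathcal O(1,1)$. So there $I(u^3-2u)=\mathfrak{sl}(V_i)$, by the Borel--Weil theorem. If $V_i$ has three distinct characters, there are three fixed points, none of them a monopole point, and $\Phi^G=2\cdot2-6=-2$. Otherwise the fixed set is a monopole point and a line, and $\Phi^G=2\cdot 4-(6+8)=-6$. Therefore \eqref{phisum} gives $\Phi(M)^G=-2n-4\ell$. Since $\sigma=\ell-r$, it follows from \eqref{eM} that on $M$
\[
I(u^3-2u)^G=2+2(\nu-\sigma).
\]
Hitchin's vanishing theorem now gives \eqref{ind1}. Finally,
\[
u^3+u^2v-2u-v=2(u^3-2u)+u-(u-v)(u^2-1),
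\]
and $I(u)=1$ because $b_1(M)=b^-(M)=0$. Together with \eqref{eM}, this gives \eqref{ind2}.
\end{proof}

\section{Identification with LeBrun and Joyce metrics}\label{ident}

We now apply \eqref{ind1} to prove Theorem \ref{main1} and parts (a) and (b) of Theorem \ref{main2}. We view $Z$ as the unit sphere bundle of $\Lambda^-$, and write $L_x$ for the twistor line over $x\in M$. The degree of a divisor is its intersection number with $L_x$. Since $H^1(Z,\mathcal O)=0$, line bundles on $Z$ are determined by their Chern classes. We will use the following facts, valid for positive self-dual classes on $n\#\CP^2$; see also \cite{Kreussler}.
\begin{enumerate}
\item[(T1)] A real irreducible member of $|F|$ is a smooth rational surface \cite{PP}. A real reducible member is of the form $D+\ol D$, with $D$ of degree one.
\item[(T2)] An effective divisor $D$ of degree one is smooth and contains exactly one twistor line $L_x$. It meets $\ol D$ transversally, precisely along $L_x$. The projection $D\setminus L_x\to M\setminus\{x\}$ is an orientation reversing diffeomorphism, and $|L_x|$ exhibits $D$ as an $n$-fold iterated blow-up of $\CP^2$ away from a line \cite{Poon1992,Kurke}.
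\item[(T3)] If $Z$ contains a pencil of divisors of degree one, then $[g]$ is a LeBrun class \cite[Theorem 3.1]{Poon1992}, \cite{Kurke}.
\end{enumerate}

The bundle $F$ is the vertical tangent bundle of $Z$. The real section corresponding to $\w\in\T$ sends $J\in L_x$ to the component of $\w(x)$ orthogonal to $J$. Its divisor $S_\w$ contains $L_x$ if $\w(x)=0$, and otherwise meets $L_x$ in the points $\pm\w(x)/|\w(x)|$. We call a zero $x$ of $\w\ne0$ \emph{degenerate} if $\nabla\w(x)=0$, or equivalently if $S_\w$ is singular along $L_x$. By (T1) and (T2), $\w$ has a degenerate zero if and only if $S_\w$ is reducible, and in that case $\w$ has no other zero.

Suppose that $\w\in\T^G$. Then the field $\xi$ in \eqref{tw} is $G$-invariant. So a zero of $\w$ at an isolated point of $M^G$ is degenerate. On a sphere $\Sigma\subset M^G$ we can write $\w=fJ_\Sigma$, where $J_\Sigma$ is the anti-self-dual part of the area form. Here $\xi$ is tangent to $\Sigma$, so by \eqref{tw} a point $x\in\Sigma$ is a degenerate zero exactly when
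\begin{align}\label{deg}
f(x)=0\quad\text{and}\quad df(x)=0.
\end{align}
Note also that vanishing at a point of $M^G$ imposes at most three linear conditions on $\T^G$ if it is a monopole point, and at most one otherwise.

\begin{lemma}\label{one}
The zero set of a non-zero $\w\in\T^G$ meets at most one component of $M^G$.
\end{lemma}

\begin{proof}
We may assume that $\w$ has no degenerate zero. Then its zeros in $M^G$ form a union of disjoint circles, and $S_\w$ is a smooth rational surface. The twistor lines in $S_\w$ are mutually disjoint, and have self-intersection zero by adjunction. They are therefore real fibers of a single ruling $S_\w\to\CP^1$. So the zero set of $\w$ injects continuously into a circle, and cannot contain two disjoint circles.
\end{proof}

\begin{proposition}\label{LB}
We have $\nu>\sigma$ if and only if $d(G)=n$. In this case $[g]$ is a LeBrun class.
\end{proposition}

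\begin{proof}
Suppose $d(G)=n$. By \eqref{ell} and Lemma \ref{fix}, $\ell=n$, and $M^G$ consists of one sphere and $n$ points. If $|G|=2$, all these points are monopole points, so $\nu=n>\sigma$. If $|G|>2$, we use \eqref{alllines}.

Conversely, suppose $\nu>\sigma$, so that $\dim\T^G\ge4$ by \eqref{ind1}. By Lemma \ref{one}, at most one component of $M^G$ is not a monopole point. Hence $\nu\ge n\ge3$. Applying Lemma \ref{one} to two monopole points gives $\dim\T^G\le6$, and so $\sigma\ge\nu-2>0$. Thus $M^G$ consists of a sphere $\Sigma$ and $n$ monopole points. Applying the lemma to a monopole point and a point of $\Sigma$ gives $\dim\T^G\le4$. Hence $\sigma=n-1$, that is, $\Sigma^2=n$.

Since \eqref{deg} consists of three linear conditions, every $x\in\Sigma$ is a degenerate zero of some non-zero element of $\T^G$. So each of these lines $L_x$ lies in a divisor of degree one, and by (T2) there are uncountably many such divisors. Two of them are linearly equivalent, and (T3) applies.
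\end{proof}

\begin{proposition}\label{pencil}
Suppose $\nu=\sigma$, and put $N=n+2-\nu$. Then $\dim\T^G=2$, and the corresponding pencil in $|F|$ has $N$ distinct real reducible members $D_i+\ol D_i$. Here $D_i\cap\ol D_i=L_{x_i}$, and the points $x_i$ consist of two points on each sphere of $M^G$, together with the isolated fixed points which are not monopole points.
\end{proposition}

\begin{proof}
The complement of the monopole points in $M^G$ has Euler characteristic $N\ge3$, so it has at least two components. By Lemma \ref{one} and \eqref{ind1}, $\dim\T^G=2$, and the forms vanishing at any given point of this complement make up a subspace of dimension exactly one. If the point is isolated, it is a degenerate zero of these forms.

On a sphere $\Sigma\subset M^G$, write a basis of $\T^G$ as $f_1J_\Sigma,f_2J_\Sigma$. The function $f_1+\sqrt{-1}f_2$ has no zero, so it has a smooth argument $\Sigma\to\RR$. This has at least two critical points. At a critical point $x$, the function $f=f_2(x)f_1-f_1(x)f_2$ satisfies \eqref{deg}.

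We have found $N$ distinct degenerate zeros. The corresponding members of the pencil are distinct, because each contains only one twistor line.
\end{proof}

The next result turns reducible members into vector fields. It makes no use of $G$.

\begin{proposition}\label{fields}
Let $D_i+\ol D_i$, $1\le i\le N$, be distinct members of a pencil in $|F|$, where $N\ge2$. If the classes $\alpha_i=[D_i]-[\ol D_i]$ span a space of dimension $k$, then $\dim\Aut\ge N-k$.
\end{proposition}

\begin{proof}
Let $s_i\in H^0(Z,F)$ define $D_i+\ol D_i$, and put
\[
\eta=s_1ds_2-s_2ds_1\in H^0(Z,\Omega^1\otimes F^2).
\]
For any $i\ne j$, this is a non-zero constant multiple of $s_jds_i-s_ids_j=s_j^2\,d(s_i/s_j)$. If $c\in\ZZ^N$ satisfies $\sum c_i\alpha_i=0$, there is a meromorphic function $h_c$ with divisor $\sum c_i(D_i-\ol D_i)$. The logarithmic form $\theta_c=dh_c/h_c$ is additive in $c$. We extend it linearly to the $(N-k)$-dimensional space of complex relations $c$, and define
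\begin{align}
X_c=\eta\wedge\theta_c.
\end{align}
This is a meromorphic section of $\Omega^2\otimes K_Z^{-1}$, which is the holomorphic tangent bundle $\Theta$ of $Z$.

Let $y$ be a local equation of $D_i$ or $\ol D_i$ at a general point. Up to a unit, $\eta$ is $d(ay)$ with $a$ a unit, and $d(ay)\wedge dy/y=da\wedge dy$. Hence $X_c$ has no pole along any divisor, and is holomorphic.

Now take a general point of $D_i\cap\ol D_i$ and an index $j\ne i$. By (T2), there are local coordinates $(y,z,w)$ with $D_i=\{y=0\}$, $\ol D_i=\{z=0\}$ and $s_i/s_j=yz$, provided that $s_j$ does not vanish on the line $L_x=D_i\cap\ol D_i$. This proviso always holds. Otherwise $x$ would be a degenerate zero, and hence the only zero, of every non-zero real form in the pencil. Two such forms would then trivialize $\Lambda^-$ over $M\setminus\{x\}$, contradicting $w_2(\Lambda^-)=w_2(M)\ne0$. In these coordinates $\theta_c-c_i(dy/y-dz/z)$ is holomorphic. So along $y=z=0$, the field $X_c$ is a non-zero multiple of
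\[
c_i\,d(yz)\wedge\Big(\frac{dy}y-\frac{dz}z\Big)=-2c_i\,dy\wedge dz.
\]
Therefore $c\mapsto X_c$ is injective. Since $H^0(Z,\Theta)$ is the complexified Lie algebra of $\Aut$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} {\rm (a)} and {\rm (b)}]
We apply the above results to a subgroup of the form \eqref{groups} with the same value of $d$.

In case (a), $[g]$ is a LeBrun class by Proposition \ref{LB}. Its semi-free circle $K$ commutes with $G$, so it preserves the sphere $\Sigma\subset M^G$ with $\Sigma^2=n$. If $K$ rotated $\Sigma$, then $\Sigma^2$ would be, up to sign, the difference of the normal weights at the two poles. These weights lie in $\{0,\pm1\}$, contradicting $n\ge3$. So $K$ fixes $\Sigma$. An isometry fixing $\Sigma$ is determined by its action on one normal plane, and therefore $G\subset K$.

In case (b) we have $\sigma=0$, and so $\nu=0$ by Proposition \ref{LB}. Proposition \ref{pencil} gives $N=n+2$ reducible members. The classes $\alpha_i$ have degree zero on twistor lines, so they lie in the $n$-dimensional subspace $H^2(M)\subset H^2(Z)$. By Proposition \ref{fields}, $\dim\Aut\ge2$. McCooey's theorem then gives $\Aut_h\cong\TT$, and $[g]$ is a Joyce class by \cite{Fujiki2000}.
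\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Both conditions are necessary, since connected groups act trivially on homology. The condition in (ii) is sufficient by Theorem \ref{main2} (b), because $d(\ZZ_2\times\ZZ_2)=0$.

For (i), let $G=\ZZ_4$ act semi-freely. For its subgroup $\ZZ_2$, every $3$-dimensional representation has a repeated character, so the sum in \eqref{ell} equals $n$. The two groups have the same fixed set, and hence $\ell=n$ for $G$ as well. By \eqref{alllines} and Proposition \ref{LB}, $[g]$ is a LeBrun class.
\end{proof}

\begin{remark}{\em
The proof of (i) applies to $\ZZ_m$ for every even $m\ge4$. For $n\ge 4$ the statement is false for all other $m$. To see this, take a Joyce metric whose stabilizer data, in the notation of \cite{Joyce1995,HV}, are
\[
(0,1),\ (1,n-1),\ (1,n-2),\dots,(1,2),\ (2,3),\ (1,1),\ (1,0).
\]
Its invariant spheres have self-intersection at most $n-1$, so it is not a LeBrun metric. The finite stabilizers of the circle fixing the first sphere have order $1$ or $2$. So the subgroup $\ZZ_m$ of this circle acts semi-freely if $m=2$ or if $m$ is odd.}
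\end{remark}

\section{The remaining self-intersection numbers}\label{rest}

In this section we complete the proof of Theorem \ref{main2}. We first note a consequence of part (b). If $\Aut_h$ contains some $\ZZ_p\times\ZZ_p$, then it is the torus of a Joyce metric. Hence
\begin{align}\label{tri}
\Aut_h\ \text{ is }\ \TT,\ \U(1),\ \text{ or finite cyclic.}
\end{align}
So for (c) it suffices to show that $\dim\Aut>0$. Let $\Sigma$ be a fixed sphere with $\Sigma^2=n-1$, and replace $G$ by a subgroup of prime order $p$. By \eqref{ell}, there is at most one other fixed sphere, and it has self-intersection one. Thus $d(G)=n-1$ still holds, and $\sigma=n-2$.

\begin{lemma}\label{count}
In this situation $\nu=n-2$.
\end{lemma}

\begin{proof}
Proposition \ref{LB} gives $\nu\le n-2$. If $p=2$, there are at least $n-2$ isolated fixed points, and all are monopole points.

Let $p$ be odd. Then $\ell=n-1$ by \eqref{alllines}, so $M^G$ consists of $\Sigma$ and $n$ points. Exactly one $V_i$ has three distinct characters $a_1,a_2,a_3$. This $\PP(V_i)$ has no monopole point, and its $j$-th fixed point contributes to $\nu'$ if and only if $a_j^3=a_1a_2a_3$. If $p\ge5$, this holds for at most one $j$, and Proposition \ref{cob} gives $\nu\ge\nu-\nu'\ge n-2$. If $p=3$, it holds for all $j$, so $\nu-\nu'=n-4$. In this case every isolated fixed point contributes to exactly one of $\nu$ and $\nu'$. Hence $\nu+\nu'=n$, and $\nu=n-2$.
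\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} {\rm (c)}]
By Lemma \ref{count} and Proposition \ref{pencil}, there are four reducible members $D_i+\ol D_i$, and we may assume $x_1\in\Sigma$. By Proposition \ref{fields}, it is enough to show that the classes $\alpha_i\in H^2(M)$ satisfy $n-3$ independent linear conditions.

Away from $L_{x_i}$, the divisor $D_i$ is the graph of $\pm\w/|\w|$ for an invariant form $\w$, so $G$ preserves $D_i$. By adjunction, both $F$ and $\alpha_i$ restrict to $c_1(D_i)$ on $D_i\setminus L_{x_i}$. The classes of square one in $H_2(M;\ZZ)$ are, up to sign, the total exceptional classes of $D_i\to\CP^2$. So $\alpha_i$ takes the value $\pm1$ on each of them. For a total exceptional class $E$ of $D_1$ we have $F\cdot E=1$, and therefore
\begin{align}\label{01}
D_i\cdot E=\tfrac12(1+\alpha_i\cdot E)\in\{0,1\}.
\end{align}

The group $G$ acts trivially on $H^2(D_1)$, so each blow-down in $D_1\to\CP^2$ is equivariant. The closure of $\Sigma\setminus\{x_1\}$ in $D_1$ is a fixed curve $C$ meeting $L_{x_1}$. Its image in $\CP^2$ is a pointwise fixed line. The remaining fixed point of $\CP^2$ lies on the image of $L_{x_1}$, which is another invariant line. Let $a\ne1$ be the character of $G$ on the normal bundle of $C$.

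Let $q$ be a monopole point, regarded as a point of $D_1$. It is an isolated fixed point at which $G$ acts with determinant one. Its image in $\CP^2$ is not an isolated fixed point, so some blow-up is centered at an image of $q$. Consider the last such blow-up, and let $E_q$ be its total exceptional class. If the tangent characters at the center are $(b,b')$, those at $q$ are $(b,b'/b)$, and hence $b'=1$. So the center lies on a fixed curve. If this curve were exceptional, its strict transform in $D_1$ would have self-intersection at most $-2$. It would then give a second fixed sphere in $M$ of self-intersection at least two, which is impossible. So the center lies on the image of $C$, and $b=a$. The exceptional curve has only one isolated fixed point, so distinct monopole points give distinct classes $E_q$.

For a $G$-linearized line bundle $\mathcal L$ on $D_1$, let $\mu_C(\mathcal L)$ and $\mu_q(\mathcal L)$ be the characters of its fibers over $C$ and over $q$. We claim that
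\begin{align}\label{weights}
\mu_C(\mathcal L)/\mu_q(\mathcal L)=a^{\,\mathcal L\cdot E_q}.
\end{align}
Both sides are multiplicative and independent of the linearization, so it suffices to check generators of the Picard group. Both sides are trivial for bundles pulled back from before the blow-up, and for the later total exceptional divisors, which contain neither $q$ nor $C$. For $\mathcal O(E_q)$ both sides equal $a^{-1}$. This proves the claim.

Take for $\mathcal L$ the restriction of $\mathcal O_Z(D_i)$, linearized so that its defining section is invariant. The line $L_q$ is fixed pointwise and is not contained in $D_i$, so $\mu_q(\mathcal L)=1$. By \eqref{weights}, $a^{D_i\cdot E_q}$ does not depend on $q$. By \eqref{01}, neither does $\alpha_i\cdot E_q$. These are $\nu-1=n-3$ independent conditions, as required.
\end{proof}

Corollary \ref{cor} now follows from \eqref{tri}, since for $n=3$ the cases (a), (b) and (c) cover all values of $d(G)$.

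\begin{proof}[Proof of the last assertion of Theorem \ref{main2}]
Let $2\le d\le n-2$. Write $n=d_1+\dots+d_m$, where $d_1=d$, $d_2=2$, and all further $d_j$ equal $2$, except that the last may equal $1$. Give $d_j\#\CP^2$ the torus action of a toric LeBrun metric. The involution in the semi-free circle fixes a sphere of self-intersection $d_j$, together with $d_j$ fixed points of the torus, at which it acts by $-1$. Form the equivariant connected sum of these manifolds in a chain at such points, reparametrizing the tori so that the isotropy representations match. The involutions then match as well. We obtain a $\TT$-action on $M$ and an involution $\gamma\in\TT$ whose fixed spheres have self-intersections $d_1,\dots,d_m$. In particular $d(\langle\gamma\rangle)=d$.

Let $K_1,K_2\subset\TT$ be the circles fixing the first two of these spheres. Both contain $\gamma$. The stabilizer data of a torus action on $n\#\CP^2$ are pairwise non-proportional \cite[Section 3.1]{Joyce1995}. So $K_1\ne K_2$, and each $K_j$ fixes only one sphere.

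Let $[g]$ be a Joyce class for this action. Then $\mathbf H^0$ is the Lie algebra of $\TT$. Moreover $[g]$ is the conformal compactification of an asymptotically flat scalar-flat K\"ahler metric \cite{Joyce1995}, and for such classes $\mathbf H^2=0$ \cite[Theorem 4.2]{LM}. Choose a prime $p$ so large that $\ZZ_p\subset K_j$ and $\ZZ_p\times\ZZ_p\subset\TT$ have the same fixed sets in $M$ and in $\mathbf H^1$ as $K_j$ and $\TT$ respectively. By Proposition \ref{LB}, we have $\nu=\sigma=0$ for $\ZZ_p\times\ZZ_p$, and $\nu\le\sigma=d_j-1$ for $\ZZ_p\subset K_j$. So \eqref{ind2} gives
\[
\dim(\mathbf H^1)^{K_j}-\dim(\mathbf H^1)^{\TT}=4\sigma-2\nu\ge2(d_j-1)>0,\qquad j=1,2.
\]
Choose non-zero vectors $t_j\in(\mathbf H^1)^{K_j}$ orthogonal to $(\mathbf H^1)^\TT$. No character of $\TT$ occurs in both. So the stabilizer of $t_1+t_2$ in $\TT$ is the intersection of the two stabilizers, which is finite and contains $\gamma$.

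Since $\mathbf H^2=0$, the slice theorem \cite{KK} gives an $\Aut$-equivariant family of self-dual classes $[g_t]$, for small $t\in\mathbf H^1$, in which the automorphism group of $[g_t]$ is the stabilizer of $t$. Positivity is an open condition. Hence $[g_t]$ has all the required properties when $t$ is a small non-zero multiple of $t_1+t_2$.
\end{proof}

\begin{thebibliography}{AHS78}

\bibitem[AHS78]{AHS}
M.~F. Atiyah, N.~J. Hitchin, and I.~M. Singer.
\newblock Self-duality in four-dimensional {R}iemannian geometry.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 362:425--461, 1978.

\bibitem[AS68]{AS}
M.~F. Atiyah and I.~M. Singer.
\newblock The index of elliptic operators. {III}.
\newblock {\em Ann. of Math. (2)}, 87:546--604, 1968.

\bibitem[Bar26]{Baraglia}
David Baraglia.
\newblock Weights of finite cyclic actions on definite $4$-manifolds.
\newblock arXiv:2609.14328, 2026.

\bibitem[Don83]{Donaldson}
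S.~K. Donaldson.
\newblock An application of gauge theory to four-dimensional topology.
\newblock {\em J. Differential Geom.}, 18(2):279--315, 1983.

\bibitem[Fuj00]{Fujiki2000}
Akira Fujiki.
\newblock Compact self-dual manifolds with torus actions.
\newblock {\em J. Differential Geom.}, 55(2):229--324, 2000.

\bibitem[HL95]{HL}
Ian Hambleton and Ronnie Lee.
\newblock Smooth group actions on definite $4$-manifolds and moduli spaces.
\newblock {\em Duke Math. J.}, 78(3):715--732, 1995.

\bibitem[HT04]{HT}
Ian Hambleton and Mihail Tanase.
\newblock Permutations, isotropy and smooth cyclic group actions on definite $4$-manifolds.
\newblock {\em Geom. Topol.}, 8:475--509, 2004.

\bibitem[Hit80]{Hitchin}
N.~J. Hitchin.
\newblock Linear field equations on self-dual spaces.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 370:173--191, 1980.

\bibitem[Hon07]{Honda2007}
Nobuhiro Honda.
\newblock Self-dual metrics and twenty-eight bitangents.
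\newblock {\em J. Differential Geom.}, 75(2):175--258, 2007.

\bibitem[HV12]{HV}
Nobuhiro Honda and Jeff Viaclovsky.
\newblock Toric {L}e{B}run metrics and {J}oyce metrics.
\newblock arXiv:1208.2065, 2012.

\bibitem[Joy95]{Joyce1995}
Dominic~D. Joyce.
\newblock Explicit construction of self-dual $4$-manifolds.
\newblock {\em Duke Math. J.}, 77(3):519--552, 1995.

\bibitem[KK92]{KK}
A.~D. King and D.~Kotschick.
\newblock The deformation theory of anti-self-dual conformal structures.
\newblock {\em Math. Ann.}, 294(4):591--609, 1992.

\bibitem[Kre98]{Kreussler}
Bernd Kreu{\ss}ler.
\newblock On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes.
\newblock {\em Geom. Dedicata}, 71(3):263--285, 1998.

\bibitem[Kur92]{Kurke}
Herbert Kurke.
\newblock Classification of twistor spaces with a pencil of surfaces of degree $1$, {I}.
\newblock {\em Math. Nachr.}, 158:67--85, 1992.

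\bibitem[LeB91]{LeBrun1991}
Claude LeBrun.
\newblock Explicit self-dual metrics on $\CP_2\#\cdots\#\CP_2$.
\newblock {\em J. Differential Geom.}, 34(1):223--253, 1991.

\bibitem[LeB93]{LeBrun1993}
Claude LeBrun.
\newblock Self-dual manifolds and hyperbolic geometry.
\newblock In {\em Einstein metrics and {Y}ang-{M}ills connections ({S}anda, 1990)}, volume 145 of {\em Lecture Notes in Pure and Appl. Math.}, pages 99--131. Dekker, New York, 1993.

\bibitem[LM08]{LM}
Claude LeBrun and Bernard Maskit.
\newblock On optimal $4$-dimensional metrics.
\newblock {\em J. Geom. Anal.}, 18(2):537--564, 2008.

\bibitem[McC02]{McCooey}
Michael~P. McCooey.
\newblock Symmetry groups of four-manifolds.
\newblock {\em Topology}, 41(4):835--851, 2002.

\bibitem[PP94]{PP}
Henrik Pedersen and Y.~Sun Poon.
\newblock Self-duality and differentiable structures on the connected sum of complex projective planes.
\newblock {\em Proc. Amer. Math. Soc.}, 121(3):859--864, 1994.

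\bibitem[Poo86]{Poon1986}
Y.~Sun Poon.
\newblock Compact self-dual manifolds with positive scalar curvature.
\newblock {\em J. Differential Geom.}, 24(1):97--132, 1986.

\bibitem[Poo88]{Poon1988}
Y.~Sun Poon.
\newblock Algebraic dimension of twistor spaces.
\newblock {\em Math. Ann.}, 282(4):621--627, 1988.

\bibitem[Poo92]{Poon1992}
Y.~Sun Poon.
\newblock On the algebraic structure of twistor spaces.
\newblock {\em J. Differential Geom.}, 36(2):451--491, 1992.

\end{thebibliography}

\end{document}
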